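# Entanglement Increases the Degrees of Freedom of MIMO Broadcast Channels without CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether shared quantum entanglement can increase the degrees of freedom (DoF) of a classical Gaussian network whose transmitter has no channel state information (no CSIT). We show that it can. We give a family of 2-user multiple-input-multiple-output (MIMO) broadcast channels, with i.i.d. fading in time and perfect channel knowledge at the receivers, on which entanglement achieves the sum DoF of perfect CSIT. Classical codes fall strictly short already on the smallest member of the family. For every $K$ and $\epsilon>0$, the family contains a channel on which classical codes exceed time division by at most $\epsilon$ DoF, while entanglement exceeds it by $K$ DoF.

## I. Introduction

A transmitter with several antennas can serve several users at once, but the gain usually depends on CSIT. Huang, Jafar, Shamai and Vishwanath [1] showed that, without CSIT, time division achieves the DoF region of the 2-user MIMO broadcast channel with i.i.d. Rayleigh fading. Their key observation is that receive antennas are statistically equivalent, so each additional antenna contributes no more than the average of the earlier ones (see also [2]). The aligned images bound [3] later established a similar collapse of DoF under much weaker symmetry. These results concern terminals that share only classical resources.

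Entanglement does not increase the capacity of a classical point-to-point channel [4]. It does not help a broadcast channel when only the receivers share it [5], [6]. It can help with several transmitters [7], [8], and with causal CSIT [9], [10]. Reference [10] notes that no gain from entanglement had been found for classical broadcast channels. The closest work to ours is by Yao and Jafar [11], who show that *non-signaling* assistance increases the DoF of certain broadcast channels without CSIT. They also find the non-signaling capacity region in general [12]. Non-signaling resources include correlations that quantum mechanics does not allow, so these results leave open whether entanglement can increase DoF without CSIT.

In this paper we answer that question affirmatively. Our channels are linear, with classical inputs and outputs, and the transmitter learns nothing about the fading. We design them so that receiver 2 sees all but one antenna from each of several statistically equivalent groups seen by receiver 1. The inequality of [1] then forces any classical code near the cooperative bound to nearly solve a certain game. We show that this is impossible, and that entangled players solve the game perfectly.

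The use of games to separate capacities goes back to [7], [8]. Our strategy uses operator solutions of linear systems [13] associated with graphs [14]. For odd moduli, solutions in possibly infinite dimension were obtained in [15], and finite-dimensional solutions in [16], [17]. We need one graph that works for an unbounded set of moduli, and we construct it directly. The converse also uses a slicing argument familiar from multiparty communication complexity [18] and the collision estimate of [3].

Section II gives the model and Section III states the results. Section IV contains the proofs, and Section V concludes.

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. The $i$th unit vector is $\mathbf 1_i$. For a pair $e\subset[n]$, $s_{-e}$ is the vector $s$ with the two coordinates in $e$ removed. Floors act on real and imaginary parts separately, and $\|\cdot\|_\infty$ is the largest magnitude of a real or imaginary part. Constants in $O(\cdot)$ do not depend on the power, the block length or the code.

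## II. System Model

### A. The Broadcast Channel

Throughout, $n=75$ and $\mathcal E$ is the set of the $2775$ pairs in $[n]$. A *flow* is an array $x_{ij}=-x_{ji}$, $i\ne j$. We identify it with the vector $(x_e)_{e\in\mathcal E}$, where $x_e=x_{ij}$ for $e=\{i,j\}$ and $i<j$. Its *divergence* is
$$(\partial x)_i=\sum_{j\neq i}x_{ij}.$$
The coordinates of $\partial x$ sum to zero.

Fix integers $m\ge K\ge1$. The transmitter has $M=m|\mathcal E|$ antennas, and its input $X=(X^1,\dots,X^m)$ consists of $m$ complex flows. The channel state is $(e,G)$. Here $e=(e_1,\dots,e_m)$ is uniform on $\mathcal E^m$, and $G$ is an independent $K\times m$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Write $X_e=(X^1_{e_1},\dots,X^m_{e_m})^{\mathsf T}$. The outputs are
$$Y^{[1]}=\big((\partial X^c)_i\big)_{c\in[m],\,i\in[n-1]}+Z^{[1]},$$
$$Y^{[2]}=\Big(\big((\partial X^c)_{-e_c}\big)_{c\in[m]},\ GX_e\Big)+Z^{[2]},$$
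where the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The receivers therefore have
$$N_1=m(n-1),\qquad N_2=m(n-2)+K\le N_1$$
antennas. States and noise are i.i.d. in time. The receivers know the states, and the transmitter knows only their distribution. The input satisfies $\mathbb E\|X\|^2\le P$, averaged over the block.

### B. Codes

Independent messages $W_1,W_2$ are sent to receivers 1 and 2 over $T$ channel uses. In a *classical* code the terminals may share randomness. In an *entanglement-assisted* code they share a finite-dimensional quantum state, independent of the messages and the channel. The transmitter obtains $X^T$ by a measurement that depends on $(W_1,W_2)$. Receiver $k$ decodes by measuring its system $B_k$ in a way that depends on its outputs and the channel states.

With the usual requirement of vanishing error probability, let $C_{\rm C}(P)$ and $C_{\rm E}(P)$ be the two sum capacities. The sum DoF are
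$$d_{\rm C}=\limsup_{P\to\infty}\frac{C_{\rm C}(P)}{\log P},\qquad d_{\rm E}=\limsup_{P\to\infty}\frac{C_{\rm E}(P)}{\log P}.$$

## III. Main Results

### A. Entanglement-Assisted Codes

**Theorem 1.** *For all $m\ge K\ge1$, $d_{\rm E}=N_1+K$. The DoF pair $(N_1,K)$ is achievable with entanglement between the transmitter and receiver 2 only.*

*Remark 1:* The value $N_1+K$ is the rank of the joint channel matrix, and it is also the sum DoF with perfect CSIT. On these channels entanglement fully makes up for the absence of CSIT.

### B. Classical Codes

Let $\gamma=2^{-2n^2}$.

**Theorem 2.** *(A strict gap) For $m=K=1$, where each receiver has 74 antennas, $d_{\rm C}\le 75-\gamma<75=d_{\rm E}$.*

**Theorem 3.** *(Collapse to time division) For every $K\geq1$ and $0<\epsilon\le1$, and all sufficiently large $m$,*
$$N_1\le d_{\rm C}\le N_1+\epsilon .$$

Table I compares the three settings.

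**Table I.** Sum DoF of the channels in Theorem 3.

| CSIT | Shared resource | Sum DoF |
|---|---|---|
| None | Randomness | Between $N_1$ and $N_1+\epsilon$ |
| None | Entanglement | $N_1+K$ |
| Perfect | None | $N_1+K$ |

*Remark 2:* The additive gain is unbounded, but the values of $m$ in our proof are very large, so we do not obtain a large ratio $d_{\rm E}/d_{\rm C}$. The channel matrices are also structured. The theorems make no claim about matrices whose entries are all i.i.d.

### C. A Simple Example: Why Linear Precoding Fails

Take $m=K=1$. To give user 1 all its DoF, the transmitter sends a flow $U$ whose divergence $s$ is the data of user 1. It can add the data of user 2 along a flow of zero divergence, which receiver 1 does not see. The last antenna of receiver 2 then suffers the interference $U_e$, while its other antennas show $s_{-e}$. If $U_e$ could be inferred from $s_{-e}$ for every $e$, user 2 would obtain one DoF for free.

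Suppose that $U=\Phi s$ is linear. Then we need $(\Phi(\mathbf 1_i-\mathbf 1_j))_{ij}=0$ for all $i<j$. These numbers are the diagonal entries of $\Phi\partial$. But $\partial\Phi$ is the identity on a space of dimension $n-1$, so their sum is $n-1$, a contradiction.

The converse extends this obstruction to nonlinear codes. The entangled scheme avoids it because the measurements that receiver 2 makes on different observations need not commute.

## IV. Proof

For an odd integer $q\ge3$, let $\mathbb A$ be the Gaussian integers modulo $q$. We represent its elements with real and imaginary parts in $\{0,\dots,q-1\}$. Put $L=\log q^2$.

### A. Proof of Theorem 1

We first construct some operators, then a strategy for the game of Section III-C, and finally the code.

**Lemma 1.** *Let $q\ge3$ be odd and $\zeta=\exp(2\pi\sqrt{-1}/q)$. Let $|\mathcal I|=73$, and let $\rho\in\{0,1\}^{\mathcal I}$ have exactly one nonzero entry. There are finite-dimensional unitaries $\Lambda_{ij}$, for distinct $i,j\in\mathcal I$, with $\Lambda_{ji}=\Lambda_{ij}^{-1}$ and $\Lambda_{ij}^q=1$, such that for every $i$ the operators $(\Lambda_{ij})_j$ commute and $\prod_j\Lambda_{ij}=\zeta^{\rho_i}$.*

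*Proof.* Let $\mathbb F$ be a finite field of characteristic 2 with an element $\omega$ of order $q$. Let $\lambda=\mathrm{diag}(1,\omega,\dots,\omega^{q-1})$, and let $t$ be the cyclic shift with $t\lambda t^{-1}=\omega\lambda$.

We work in the finite group $\mathrm{GL}_{3q}(\mathbb F)$, written as $3\times3$ block matrices. Let $E_{ij}$ have an identity block in position $(i,j)$ and zeros elsewhere. Let $D_i(\mu)$ be the identity with its $i$th diagonal block replaced by $\mu$. Write $J=\omega\cdot1$ and $x^k=kxk^{-1}$ for a group element $k$.

Call a formal integer combination $\sum_x a(x)[x]$ a *relation* if the elements in its support commute, have order dividing $q$, and satisfy $\prod_x x^{a(x)}=1$. Negatives and conjugates of relations are relations. Write $\alpha\sim_h\beta$ if $\alpha-\beta$ is a sum of $h$ relations.

Put $x=D_1(\lambda)$, $y=D_2(\lambda)$, $y'=D_3(\lambda)$ and $z=xyy'$. The matrices $u=1+E_{12}$ and $u'=1+E_{13}$ are commuting involutions. Both commute with $z$, while $u'$ commutes with $y$ and $u$ commutes with $y'$. Add the relations
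$$[x^k]+[y^k]+[y'^k]-[z],\qquad k=1,\ u,\ u',\ uu',$$
with signs $+,-,-,+$. The terms in $y,y',z$ cancel, leaving
$$[x]-[x^u]-[x^{u'}]+[x^{uu'}]\sim_4 0.\tag{1}$$
Conjugation by $1+E_{32}$ fixes $x$ and $u$, and exchanges $u'$ with $uu'$. Adding (1) to this conjugate gives $2[x]\sim_8 2[x^u]$. The same argument with each $E_{ij}$ replaced by $E_{ji}$ gives $2[x]\sim_8 2[x^v]$ for $v=1+E_{21}$.

Conjugating these two statements by $uv$ and $u$, respectively, we obtain
$$2[x]\sim_8 2[x^u]\sim_8 2[x^{uv}]\sim_8 2[x^{uvu}].$$
The matrix $uvu$ exchanges the first two blocks, so $x^{uvu}=D_2(\lambda)$. Conjugating by $D_2(t)$, and then by cyclic block permutations, yields
$$2[D_i(\lambda)]\sim_{24}2[D_{i+1}(\omega\lambda)],\qquad i\in\mathbb Z_3.$$
Finally, $2[J]+2\sum_i[D_i(\lambda)]-2\sum_i[D_i(\omega\lambda)]$ is itself a relation. Hence $2[J]$ is a sum of $73$ relations $r_i$, $i\in\mathcal I$.

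Write $r_i-2\rho_i[J]=\sum_x a_i(x)[x]$. Each of these combinations has commuting support. Also $\prod_xx^{a_i(x)}=J^{-2\rho_i}$, and $\sum_i a_i(x)=0$ for every $x$.

For each $x$ that occurs, choose an index $i_x$ with $a_{i_x}(x)\ne0$. Set $\mu_{i\,i_x}(x)=-\mu_{i_x\,i}(x)=a_i(x)$ for $i\neq i_x$, and set all other $\mu_{ij}(x)$ to zero. Then $\sum_j\mu_{ij}(x)=a_i(x)$, and $\mu_{ij}(x)\ne0$ only if both $a_i(x)$ and $a_j(x)$ are nonzero. Thus the elements $\prod_xx^{\mu_{ij}(x)}$ have all the required properties, with $J^{-2}$ in place of $\zeta$.

The element $J^{-2}$ is central and has order $q$. Its $\zeta$-eigenspace in the regular representation is therefore a nonzero unitary representation. Take $\Lambda_{ij}$ to be the images of these elements in it. ∎

Let two players, Alice and Bob, share a maximally entangled state on two copies of this space. Alice may choose $l\in\mathcal I$ and jointly measure $(\Lambda_{lj})_j$. She obtains eigenvalues $\zeta^{g_{lj}}$ with
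$$\sum_jg_{lj}=\rho_l\pmod q.\tag{2}$$
Bob may choose a pair $\{i,j\}$ and measure $\Lambda_{ij}^{\mathsf T}$, obtaining $g_{ij}=-g_{ji}$. On this state, applying a projector on one side has the same effect as applying its transpose on the other. So their values agree whenever $l\in\{i,j\}$.

**Lemma 2.** *Let $q\geq3$ be odd. Alice receives $s\in\mathbb Z_q^n$ with $\sum_is_i=0$, and Bob receives $e\in\mathcal E$ and $s_{-e}$. With finite-dimensional entanglement and no communication, Alice can output a flow $U$ over $\mathbb Z_q$ with $\partial U=s$, and Bob can output $U_e$, with probability one.*

*Proof.* Fix distinct $a,b\in[n]$, and let $\mathcal I=[n]\setminus\{a,b\}$. We first give a protocol in which Bob outputs $U_e$ and
$$\partial U=\begin{cases}\mathbf 1_a-\mathbf 1_b,&s=0,\\0,&s\ne0.\end{cases}\tag{3}$$
Let $C$ be the support of $s$. Since $s$ sums to zero, $|C|\ne1$. Set $U_{xy}=F_{xy}(C\setminus\{x,y\})$, where for distinct $i,j\in\mathcal I$,
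$$\begin{aligned}
F_{ij}(\{a\})&=g_{ij},&F_{ai}(\{j\})&=g_{ij},&F_{ai}(\emptyset)&=\rho_i,\\
F_{ij}(\{b\})&=-g_{ij},&F_{bi}(\{j\})&=-g_{ij},&F_{bi}(\emptyset)&=-\rho_i.
\end{aligned}$$
We extend $F$ by antisymmetry and set all its remaining values to zero.

If $g_{ij}$ occurs in $U$, then $\emptyset\ne C\cap\mathcal I\subseteq\{i,j\}$. For the first column this uses $|C|\neq1$. Alice therefore obtains every value she needs by choosing any $l\in C\cap\mathcal I$, and she needs no measurement if this set is empty. Bob knows $C\setminus e$ and needs at most one $g_{ij}$. His value agrees with hers because $l\in\{i,j\}$.

For $i\in\mathcal I$, the contributions to $(\partial U)_i$ are as follows, where $j$ denotes an element of $\mathcal I\setminus\{i\}$. All contributions vanish for sets not listed.

| $C\setminus\{i\}$ | $\emptyset$ | $\{a\}$ | $\{b\}$ | $\{j\}$ | $\{a,j\}$ | $\{b,j\}$ |
|---|---|---|---|---|---|---|
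| $\sum_{k\in\mathcal I\setminus\{i\}}U_{ik}$ | $0$ | $\rho_i$ | $-\rho_i$ | $0$ | $g_{ij}$ | $-g_{ij}$ |
| $U_{ia}$ | $-\rho_i$ | $-\rho_i$ | $0$ | $-g_{ij}$ | $-g_{ij}$ | $0$ |
| $U_{ib}$ | $\rho_i$ | $0$ | $\rho_i$ | $g_{ij}$ | $0$ | $g_{ij}$ |

The columns $\{a\}$ and $\{b\}$ use (2), which applies because there $C\cap\mathcal I=\{i\}$. Every column sums to zero.

At vertex $a$ there are three cases with nonzero contributions, where $i,j\in\mathcal I$:

- If $C\setminus\{a\}=\emptyset$, then $s=0$, and the sum is $\sum_i\rho_i=1$.
- If $C\setminus\{a\}=\{j\}$, the sum is $\rho_j+\sum_ig_{ij}=0$ by (2).
- If $C\setminus\{a\}=\{i,j\}$, the sum is $g_{ij}+g_{ji}=0$.

The value at $b$ follows because a divergence sums to zero. This proves (3).

Now take $b=n$. For every $a<n$ and every zero-sum $z\in\mathbb Z_q^n$, the players run an independent copy of this protocol on $s-z$ and multiply its outputs by $z_a$. They then add all the outputs. Only $z=s$ contributes to the divergence, which equals $\sum_{a<n}s_a(\mathbf 1_a-\mathbf 1_n)=s$. ∎

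Applied to real and imaginary parts separately, Lemma 2 also holds over $\mathbb A$.

*Achievability.* Let $q$ be the largest odd integer with $8Mq^2(\log P)^2\le P$, so that $L/\log P\to1$. Let $o$ be the flow with $o_{ij}=1$ if $j-i\bmod n\in\{1,\dots,37\}$, and $o_{ij}=-1$ otherwise. Then $\partial o=0$.

In each channel use, the symbol of user 1 is an $m$-tuple of zero-sum vectors $s^c\in\mathbb A^n$. The symbol of user 2 is $w\in\mathbb A^K$, and we put $w_c=0$ for $c>K$. With fresh entanglement, the transmitter plays Alice on each $s^c$ and obtains $U^c$. Using the integer representatives, it sends
$$X^c=(\log P)\,(U^c+w_c\,o).$$
This meets the power constraint.

Receiver 1 divides by $\log P$, rounds, and reduces modulo $q$. It recovers all the $s^c$ with probability tending to one as $P\to\infty$. Receiver 2 recovers all the $s^c_{-e_c}$ in the same way. It then plays Bob, learns $U_e$, and subtracts $(\log P)GU_e$ from its last $K$ outputs. What remains is
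$$(\log P)\,G'\,\mathrm{diag}(o_{e_1},\dots,o_{e_K})\,w+\text{noise},$$
where $G'$ consists of the first $K$ columns of $G$. This matrix is almost surely invertible and its law does not depend on $P$. Inversion and rounding therefore recover $w$ with probability tending to one.

We have created a discrete memoryless broadcast channel whose symbol error probabilities vanish as $P\to\infty$. By Fano's inequality, independent uniform random codebooks on it achieve the rates $(1-o(1))N_1L$ and $(1-o(1))KL$.

*Converse.* Let $W=(W_1,W_2)$, $B=B_1B_2$, and let $Y$ denote both outputs. Condition all terms on the channel states. Since $B$ is independent of $W$ and the states, Fano's inequality and data processing give
$$T(R_1+R_2)-o(T)\le I(W;Y^T|B)\le I(WB;Y^T)\le I(X^T;Y^T).$$
The first $m(n-2)$ rows of the channel matrix of receiver 2 lie in the row space of that of receiver 1. The joint matrix thus has rank at most $N_1+K$, and the last term is at most $T((N_1+K)\log P+O(1))$. ∎

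### B. Proof of Theorem 2

From now on $P$ is large and $q$ is a prime with $\sqrt P\le q\le2\sqrt P$, so $L=\log P+O(1)$. We state the lemmas in the generality needed for Theorem 3.

Let $U=(U^1,\dots,U^m)$ be random flows over $\mathbb A$, independent of $(e,G)$. Put $S^c=\partial U^c\bmod q$, $S=(S^c)_c$ and $S_{-e}=(S^c_{-e_c})_c$. Define
$$\ell(U)=mL-H(S|S_{-e},e)+H(\lfloor GU_e\rfloor\,|\,S_{-e},e,G).\tag{4}$$

**Lemma 3.** *$C_{\rm C}(P)\le(N_1+K)L-\inf_U\ell(U)+O(1)$, where the infimum is over all distributions of $U$.*

*Proof.* All information terms are conditioned on the shared randomness and on all channel states. Write $\lfloor X\rfloor=U+q\kappa$, where $U$ has entries in $\mathbb A$. Define discrete outputs
$$\tilde Y^{[1]}=S,\qquad \tilde Y^{[2]}=(S_{-e},\lfloor GU_e\rfloor).$$
Let $\xi$ consist of $\kappa$ and the bounded carries $(\partial U^c-S^c)/q$.

A Gaussian integer with second moment $\sigma^2$ has entropy at most $\log(1+\sigma^2)+O(1)$. By the power constraint and concavity, $H(\xi^T)=O(T)$. From $(\tilde Y^{[k]},\xi)$ and the state, one can compute an estimate $\hat Y^{[k]}$ of $Y^{[k]}$ with mean square error $O(1)$. Hence, for the length-$T$ sequences,
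$$\begin{aligned}I(W_k;Y^{[k]})&\le I(W_k;\tilde Y^{[k]})+H(\xi)+h(Y^{[k]}-\hat Y^{[k]})-h(Z^{[k]})\\&\le I(W_k;\tilde Y^{[k]})+O(T).\end{aligned}$$
Each symbol $\tilde Y^{[2]}(t)$ has entropy at most $N_2L+O(1)$. Fano's inequality now gives
$$T(R_1+R_2)\le TN_2L+H(S^T|W_2)-H\big((\tilde Y^{[2]})^T|W_2\big)+O(T).$$

The difference of entropies telescopes, as in the Csiszár sum identity, to
$$\sum_{t=1}^T\Big[H(S(t)|\Omega_t)-H(\tilde Y^{[2]}(t)|\Omega_t)\Big],\qquad \Omega_t=\big(W_2,(\tilde Y^{[2]})^{t-1},S_{t+1}^T\big).$$
There is no CSIT, so the state at time $t$ is independent of $U(t)$, $\Omega_t$, the shared randomness and the other states, taken together. Fix the values of the last three. The $t$th term is then an average of quantities
$$H(S)-H(S_{-e},\lfloor GU_e\rfloor\,|\,e,G)=mL-\ell(U).$$
Since $N_2+m=N_1+K$, the lemma follows. ∎

We will use twice the following consequence of the convexity of $x\log x$. For any event $\mathcal G$ of positive probability and any random variable $Z$,
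$$\mathbb E\big[\log\Pr(\mathcal G|Z)\,\big|\,\mathcal G\big]\ge\log\Pr(\mathcal G).\tag{5}$$

Let $\mathcal S$ be the set of zero-sum vectors in $\mathbb A^n$. For vectors over $\mathbb A$, let $\|\cdot\|$ be the smallest $\|\cdot\|_\infty$ of a representative. Put $\eta=(n2^n)^{-(n-2)}$, and note that $\eta/|\mathcal E|\ge\gamma$.

**Lemma 4.** *For $s\in\mathcal S$, let $f(s)$ be a flow over $\mathbb A$ such that each $f_e(s)$ depends only on $s_{-e}$. Let $r\ge1$. The fraction $\delta$ of $s\in\mathcal S$ with $\|\partial f(s)-s\|\le r$ is at most $(c_0r/q)^{2\eta}$, where $c_0$ depends only on $n$.*

*Proof.* For $A\subset[n]$, call $\varphi:\mathcal S\to\mathcal S$ *$A$-local* if it depends only on $s_A$ and $\varphi_i=0$ for $i\in A$. A *map of order $k$* is a sum $\Phi=\sum_{|A|=k}\varphi^A$ of $A$-local maps. The map
$$\partial f=\sum_{i<j}f_{ij}(\mathbf 1_i-\mathbf 1_j)$$
has order $n-2$. We lower the order one step at a time.

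Suppose that $\Phi$ has order $k$, where $1\le k\le n-2$, and that $\|\Phi(s)-s\|\le r_k$ on a set $\mathcal G\subseteq\mathcal S$ of density $\delta_k>0$.

For every $A$ of size $k$ and every $i\notin A$, independently choose uniform values for the coordinates outside $A\cup\{i\}$. Let $s^{A,i}\in\mathcal S$ be the point that has these values and agrees with $s$ on $A$. For fixed $s$, these points are independent, and $s^{A,i}\in\mathcal G$ with probability $\Pr(\mathcal G|s_A)$.

Let $\mathcal G'$ be the set of $s\in\mathcal G$ for which every $s^{A,i}$ lies in $\mathcal G$. There are fewer than $n2^n$ pairs $(A,i)$. By Jensen's inequality and (5), the expected density of $\mathcal G'$ is
$$\delta_k\,\mathbb E\Big[\prod_{A,i}\Pr(\mathcal G|s_A)\,\Big|\,\mathcal G\Big]\ge\delta_k^{\,n2^n}.$$
Fix a choice of values that attains this bound.

On $\mathcal G'$, the function $\varphi^A_i(s)=\varphi_i^A(s^{A,i})$ is within $r_k$ of
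$$\psi^A_i(s)=s^{A,i}_i-\sum_{B\ne A}\varphi^B_i(s^{A,i}).\tag{6}$$
The first term in (6) equals $-\sum_{l\in A}s_l$ plus a constant. The term indexed by $B$ is zero if $i\in B$. Otherwise it depends only on $s_{A\cap B}$, and $|A\cap B|\le k-1$.

*Case $k\ge2$.* Each $\psi^A_i$ is a sum of functions, each depending on a $(k-1)$-subset of $A$. Fix a vertex $a(A)\notin A$. Since
$$\varphi^A=\sum_{i\notin A}\varphi_i^A\,(\mathbf 1_i-\mathbf 1_{a(A)}),$$
replacing every $\varphi_i^A$ in this expression by $\psi_i^A$ turns $\Phi$ into a map of order $k-1$. On $\mathcal G'$, this map is within $r_{k-1}=(1+n2^n)r_k$ of $s$.

*Case $k=1$.* For $A=\{1\}$, (6) reads $\psi_i^A(s)=-s_1+\text{constant}$. Sum over $i\ne1$ and use $\sum_i\varphi_i^A=0$. On $\mathcal G'$, the element $(n-1)s_1$ is then within $(n-1)r_1$ of a constant. Multiplication by $n-1$ permutes $\mathbb A$, so $\mathcal G'$ has density at most $((2(n-1)r_1+1)/q)^2$.

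Starting from $k=n-2$, there are $n-2$ steps in all, and $r_1=O(r)$. Thus $\delta^{1/\eta}\le(c_0r/q)^2$. ∎

The next lemma is where the statistical equivalence argument of [1] enters.

**Lemma 5.** *Let $U$ be a single random flow over $\mathbb A$, and let $S=\partial U\bmod q$. Let $e$ be uniform on $\mathcal E$ and independent of $U$. For an integer $1\le r\le q$, put $Q=\lfloor U/r\rfloor$. Then*
$$L-H(S|S_{-e},e)+H(Q_e|S_{-e},e)\ge\gamma\log(q/r)^2-O(1).$$

*Proof.* Let $\sigma$ be an independent uniform permutation of $[n]$. The antennas $S_{\sigma(1)},\dots,S_{\sigma(n)}$ are statistically equivalent, and any $n-1$ of them determine $S$. Therefore
$$\begin{aligned}
H(S)&\overset{(a)}{=}\sum_{k=1}^{n-1}H(S_{\sigma(k)}|S_{\sigma(1)},\dots,S_{\sigma(k-1)},\sigma)\\
&\overset{(b)}{\ge}(n-1)\,H(S_{\sigma(n-1)}|S_{\sigma(1)},\dots,S_{\sigma(n-2)},\sigma)\\
&=(n-1)\,H(S|S_{-e},e).
\end{aligned}$$
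Here (a) is the chain rule, and (b) uses statistical equivalence and the fact that conditioning does not increase entropy. With $D=(n-1)L-H(S)\ge0$, we obtain
$$L-H(S|S_{-e},e)\ge \frac{D}{n-1}\ge\frac{D}{|\mathcal E|}.\tag{7}$$

For each pair $e$ and each value of $s_{-e}$, independently draw $\hat Q_e(s_{-e})$ from the conditional law $p(Q_e|s_{-e})$. Choose it arbitrarily if that law is undefined. Set $f_e=r\hat Q_e$.

If $(s,\hat Q)$ is in the support of $(S,Q)$, then $\|\partial f(s)-s\|\le nr$. The expected fraction of $s\in\mathcal S$ with this property is
$$\mathbb E\left[\frac{2^{-(n-1)L}\prod_{e}p(Q_e|S_{-e})}{p(S,Q)}\right]\ge2^{-D-\sum_eH(Q_e|S_{-e})},$$
by Jensen's inequality and $H(S,Q)\ge H(S)$. Lemma 4 then gives
$$D+\sum_{e\in\mathcal E}H(Q_e|S_{-e})\ge\eta\log(q/r)^2-O(1).$$
Divide by $|\mathcal E|$ and use (7). ∎

Now let $m=K=1$. Given $G$ and $\lfloor GU_e\rfloor$, at most $(2+2/|G|)^2$ values of $U_e$ are possible. The logarithm of this number has finite mean, so
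$$H(\lfloor GU_e\rfloor\,|\,S_{-e},e,G)\ge H(U_e|S_{-e},e)-O(1).$$
Lemma 5 with $r=1$ yields $\ell(U)\ge\gamma L-O(1)$. Lemma 3 completes the proof of Theorem 2. ∎

### C. Proof of Theorem 3

Serving user 1 alone gives the lower bound. For the upper bound, put $\theta=\epsilon/(3K)$ and take $m$ large enough that
$$m\gamma\theta\ge8K,\qquad \exp(-m\gamma^2\theta^2/50)\le\theta.\tag{8}$$
By Lemma 3, it suffices to prove $\ell(U)\ge K(1-3\theta)L-O(1)$ for every $U$.

Let $r=\lceil q^{1-\theta}\rceil$, $Q=\lfloor U/r\rfloor$ and $Q_e=(Q^c_{e_c})_c$. For each fixed $e\in\mathcal E^m$, define
$$\Delta_e=mL-H(S|S_{-e}),\qquad b_e=H(Q_e|S_{-e}),\qquad\Gamma_e=\Delta_e+2b_e.$$

*Step 1: $\Gamma_e$ is large for most $e$, whatever the law of $U$.* Let $e$ be uniform. For $c\in[m]$, let $\Omega_c$ consist of

- $e_{c'}$ for $c'\ne c$,
- $S^{c'}$ and $Q^{c'}_{e_{c'}}$ for $c'<c$, and
- $S^{c'}_{-e_{c'}}$ for $c'>c$.

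Then $e_c$ is independent of $(U^c,\Omega_c)$, so Lemma 5 applies to $U^c$ given $\Omega_c$.

Write $\Omega_c'=(\Omega_c,e_c,S^c_{-e_c})$. This variable is a function of $(e,S_{-e},Q_e,S^1,\dots,S^{c-1})$. It also determines $e$, $S_{-e}$ and the first $c-1$ entries of $Q_e$. By the chain rule,
$$\sum_cH(S^c|\Omega_c')\ge H(S|S_{-e},Q_e,e)\ge mL-\mathbb E\Delta_e-\mathbb Eb_e,$$
$$\sum_cH(Q^c_{e_c}|\Omega_c')\le\mathbb Eb_e.$$
Summing Lemma 5 over $c$ gives
$$\mathbb E\,\Gamma_e\ge m\gamma\theta L-O(1).$$

Next, $\Gamma_e=mL-H(S)+2H(S_{-e},Q_e)-H(S_{-e})$. Given $S^c_{-e_c}$, the vector $S^c$ has at most $q^2$ values, and each entry of $Q^c$ has at most $q^2$ values. Changing one $e_c$ therefore changes $\Gamma_e$ by at most $5L$.

McDiarmid's inequality [19] concerns a function of $m$ independent variables that changes by at most $d$ when one variable changes. It states that such a function falls at least $t$ below its mean with probability at most $\exp(-2t^2/(md^2))$. Take $d=5L$ and $t=m\gamma\theta L/2$. By (8), for any fixed constant $c_1$ and all sufficiently large $q$,
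$$\Pr_e\big(\Gamma_e\le3KL+c_1\big)\le\theta.\tag{9}$$
This holds uniformly in the law of $U$.

*Step 2: a pointwise bound.* Fix the law of $U$ and a value of $e$. For $u$ in the support of $U$, with divergence $s$ modulo $q$, define
$$\alpha_e(u)=mL+\log p(s|s_{-e}),$$
$$\beta_e(u)=\Pr\big(\|U_e-u_e\|_\infty\le r\,\big|\,S_{-e}=s_{-e}\big),$$
$$\mathcal F_e=\{u:\ \alpha_e(u)\le KL,\ \ \beta_e(u)\ge2^{-KL}\}.$$

We have $\Delta_e=\mathbb E\,\alpha_e(U)$. Given $S_{-e}$, the variable $S$ takes at most $2^{mL}$ values, so the negative part of $\alpha_e(U)$ has mean at most one. Thus
$$\Delta_e\ge KL\,\Pr(\alpha_e(U)>KL)-1.\tag{10}$$

If $\|u'_e-u_e\|_\infty>r$, the $K$ entries of $G(u_e'-u_e)$ are independent complex Gaussians of variance greater than $r^2$. Hence $\lfloor Gu_e'\rfloor=\lfloor Gu_e\rfloor$ has probability at most $(2/r^2)^K$. Averaged over $G$, the conditional probability of the output $\lfloor Gu_e\rfloor$ given $s_{-e}$ is therefore at most $\beta_e(u)+(2/r^2)^K$.

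When $\beta_e(u)<2^{-KL}$, this bound is $O(r^{-2K})$. Applying Jensen's inequality over $G$ for each $u$, we get
$$H(\lfloor GU_e\rfloor\,|\,S_{-e},G)\ge K(1-\theta)L\,\Pr\big(\beta_e(U)<2^{-KL}\big)-O(1).\tag{11}$$
Adding (10) and (11) and averaging over $e$ gives
$$\ell(U)\ge K(1-\theta)L\,\Pr(U\notin\mathcal F_e)-O(1),\tag{12}$$
where the probability is over both $U$ and $e$.

*Step 3: $\Pr(U\in\mathcal F_e)\le2\theta$.* Partition the support of $U$ into classes according to the set $\tau(u)=\{e:u\in\mathcal F_e\}$. There are at most $\nu=2^{|\mathcal E|^m}$ classes, and $\nu$ does not depend on $q$. The classes of probability less than $\theta/\nu$ have total probability at most $\theta$.

Let $\mathcal C$ be any other class, with associated set $\tau$, and let $e\in\tau$. On $\mathcal C$,
$$p(s|s_{-e},\mathcal C)\le\frac{p(s|s_{-e})}{\Pr(\mathcal C|s_{-e})}\le\frac{2^{-(m-K)L}}{\Pr(\mathcal C|s_{-e})}.$$
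By (5), it follows that
$$H(S|S_{-e},\mathcal C)\ge(m-K)L-\log(\nu/\theta).\tag{13}$$

Now fix $s_{-e}$, and consider a value of $Q_e$ attained on $\mathcal C$ together with $s_{-e}$. At most $9^m$ values lie within $\|\cdot\|_\infty$-distance one of it. Because $\beta_e\ge2^{-KL}$ on $\mathcal C$, these neighbors have total probability at least $2^{-KL}$ under the original law given $s_{-e}$. Each value belongs to at most $9^m$ such neighborhoods. So at most $9^m2^{KL}$ values are attained, and
$$H(Q_e|S_{-e},\mathcal C)\le KL+m\log9.\tag{14}$$

By (13) and (14), the law of $U$ conditioned on $\mathcal C$ satisfies $\Gamma_e\le3KL+c_1$ for all $e\in\tau$, where $c_1=\log(\nu/\theta)+2m\log9$. Applying (9) to this law shows that $\tau$ contains at most a fraction $\theta$ of $\mathcal E^m$. Including the small classes, $\Pr(U\in\mathcal F_e)\le2\theta$.

Substituting into (12),
$$\ell(U)\ge K(1-\theta)(1-2\theta)L-O(1)\ge(K-\epsilon)L-O(1).$$
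Lemma 3 gives $d_{\rm C}\le N_1+\epsilon$. ∎

## V. Summary

We have shown that entanglement can increase the DoF of a Gaussian MIMO broadcast channel with no CSIT and perfect channel knowledge at the receivers. On the channels constructed here, it achieves the sum DoF of perfect CSIT, while classical codes can be confined arbitrarily close to time division. The converse uses the statistical equivalence of antennas to reduce classical coding to a game on flows, which only entangled players can solve. The smallest antenna configuration with a gain, and the largest possible ratio of the two sum DoF, remain open.
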